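# Cutoff for random Cayley graphs of virtually abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with an abelian subgroup of bounded index. We show that the walk driven by $k$ random generators has cutoff with high probability if and only if $k\to\infty$ and $\log k=o(\log|G|)$. For dihedral groups of every order we also find the cutoff time, the window and the Gaussian limit profile throughout this range.

## 1. Introduction

Let $G$ be a finite group and $\operatorname{rk}G$ its minimal number of generators. For $Z=(Z_1,\dots,Z_k)\in G^k$ put $Z_{-j}=Z_j^{-1}$. The walk $X_t$ starts at the identity. At rate 1 it is multiplied on the right by $Z_j$, with $j$ uniform in $\{\pm1,\dots,\pm k\}$. Write $d(t)$ for its total variation distance from uniform, $t_{\rm mix}(\varepsilon)$ for its mixing time, and $T=t_{\rm mix}(1/4)$.

Let $-L$ be the generator of the walk. If $Z$ generates $G$, let $\gamma=1/t_{\rm rel}$ be the spectral gap, and let $\mathcal N(\lambda)$ count the eigenvalues of $L$ in $[0,\lambda]$ with multiplicity. We use the standard bounds
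$$d(t)\ge\tfrac12e^{-\gamma t},\qquad \tfrac12\le t_{\rm rel}\le T/\log2.\tag{1}$$

For random $Z$, *cutoff with high probability* (whp) means that, for some deterministic $\tau$, $t_{\rm mix}(\varepsilon)/\tau\to1$ in probability for every $\varepsilon\in(0,1)$.

A *transvection* replaces one entry $Z_i$ by $Z_iZ_j^{\pm1}$ or $Z_j^{\pm1}Z_i$, where $j\ne i$. A *Nielsen class* is an orbit of generating tuples under transvections, permutations and inversions, that is, under $\operatorname{Aut}(F_k)$.

### Previous results

Assume
$$k\to\infty,\qquad \log k=o(\log|G|).\tag{2}$$
For independent uniform generators, the main known cases of cutoff whp are:

- Abelian groups with $k-\operatorname{rk}G\to\infty$ (Hermon and Olesker-Taylor [HO]), and nilpotent groups of bounded rank and step (Hermon and Huang [HH]).
- Dihedral groups of order twice a prime, if $k^2\ll|G|^{2/k}$ or $k\gg|G|^{2/k}\log^2k$ (Huang and Rao [HR]). They conjecture that the gap between these ranges can be closed. They also treat virtually abelian groups when $k\gg\log|G|$.
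- All finite groups, if $k\ge2^{14}\log|G|$ (Zhu [Z]).

For arbitrary generators, Blachar, Hermon and Salez [BHS] showed that cutoff is equivalent to the *product condition* $T/t_{\rm rel}\to\infty$ on abelian groups with $k=O(\log|G|)$. Hermon, Huang and Salez [HHS] proved this for nilpotent groups under a stronger degree bound.

### New results

**Theorem 1.** Let $G$ range over finite groups with $|G|\to\infty$ that have an abelian subgroup of bounded index. Let $Z$ be one of the following:

- (a) a uniformly random generating $k$-tuple, where $k>\operatorname{rk}G$;
- (b) $k$ independent uniform elements, where $k-\operatorname{rk}G\to\infty$;
- (c) a uniform element of any Nielsen class of $k$-tuples, where $k\ge\operatorname{rk}G$.

Then the walk has cutoff whp if and only if (2) holds.

Parts (a) and (c) go beyond [HO] even for abelian groups, since $k-\operatorname{rk}G$ may stay bounded. The cutoff time is the median of $T$. We do not obtain a closed formula for it in general, but we do for dihedral groups.

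Let $p_s$ be the law at time $s$ of rate-1 simple random walk on $\mathbb Z$. Let $h(s)$ and $v(s)$ be the mean and variance of $-\log p_s(W)$ for $W\sim p_s$. Define
$$(k-1)h(s_*)=\log|G|,\qquad t_*=ks_*,\qquad w_*=\sqrt{kv(s_*)}\,/\,h'(s_*).$$

**Theorem 2.** Let $G=A\rtimes\{\pm1\}$, where $A$ is abelian of bounded rank and $-1$ acts by inversion. This includes all dihedral groups. Let $Z_1,\dots,Z_k$ be independent and uniform, and assume (2). Then $w_*=o(t_*)$, and for every $\alpha\in\mathbb R$,
$$d(t_*+\alpha w_*)\to\Phi(-\alpha)\quad\text{in probability},$$
where $\Phi$ is the standard normal distribution function. Moreover:

- if $k\ll\log|G|$, then $t_*\sim\frac k{2\pi e}|G|^{2/(k-1)}$ and $w_*\sim t_*\sqrt{2/k}$;
- if $k\sim\lambda\log|G|$, then $t_*\sim kh^{-1}(1/\lambda)$ and $w_*\asymp\sqrt k$;
- if $k\gg\log|G|$, then $t_*\sim\log|G|/\log(k/\log|G|)$ and $w_*\sim\sqrt{t_*}$.

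This closes the gap in [HR], removes the primality assumption, and adds the window and profile.

Theorem 1 rests on two further results. The first carries the criterion of [BHS] over to simple random walks on virtually abelian groups, provided the quotient walk is fast.

**Theorem 3.** Let $A\trianglelefteq G$ be abelian of index at most $m$. Let $Z$ be any generating tuple with $k\le K\log|G|$ whose projected walk on $G/A$ has relaxation time at most $\kappa$. Then for $\varepsilon\in(0,1/2)$,
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le C(m,\kappa,K,\varepsilon)\sqrt{T\,t_{\rm rel}}.$$
So for bounded $m,\kappa,K$, cutoff is equivalent to the product condition.

The second holds for all finite groups, and lets us verify the product condition without computing $T$ or $t_{\rm rel}$.

**Theorem 4.** There is an absolute constant $C$ with the following property. If $Z$ is uniform on a Nielsen class of a nontrivial finite group, then for all integers $J,M\ge1$,
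$$\mathbb P\big(\gamma<\tfrac1{216},\ \mathcal N(9^J\gamma)\le M\big)\le\frac1{J+1}+\frac{CJM}{k^{1/4}}.$$

**Borrowed ideas.** We use the varentropy method of [S, PS, BHS], a maximal inequality as in [BHP], and the truncated second moment of [HO]. As in [Z], a variance bound over the generators makes the cutoff time deterministic. Ours comes from property (T) for $\operatorname{Aut}(F_k)$ [KKN].

## 2. The trace on the abelian subgroup

In Sections 2–4, $Z$ is a fixed generating tuple. The subgroup $A\trianglelefteq G$ is abelian of index $m$ and is written additively. The projected walk on $Q=G/A$ has relaxation time at most $\kappa$, where $\kappa\ge1$. Constants $C,c>0$ depend only on upper bounds for $m$ and $\kappa$, and on the parameters $K,\varepsilon,\beta,p$ where these occur.

### Excursions

Let $\Gamma$ be the directed multigraph on $Q$ with an edge $e=(x,j)$ from $e^-=x$ to $xZ_j$ for each $x\in Q$ and each label $j\in\{\pm1,\dots,\pm k\}$. Let $o$ be the identity of $Q$. For a path $w$, write $|w|$ for its length and $w_e$ for its number of crossings of $e$.

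Choose coset representatives $r(x)$ with $r(o)=1$, and put $a(e)=r(x)Z_jr(xZ_j)^{-1}\in A$. The product of the generators along a path $w$ from $o$ to $x$ equals $a(w)r(x)$, where $a(w)=\sum_ew_ea(e)$. Counting the possible vectors $(w_e)$ gives, for every $n>0$,
$$d(t)\ge\mathbb P(\mathrm{Poisson}(t)\le n)-\frac m{|G|}\big(e(1+2km/n)\big)^n.\tag{3}$$
Taking $n$ to be a small multiple of $\log|G|$, we obtain
$$t_{\rm mix}(1-\varepsilon)\ge ck\quad\text{if }k\le K\log|G|\text{ and }|G|\ge C.\tag{4}$$

An *excursion* is a nonempty path from $o$ to $o$ with no intermediate visit to $o$. The weights $\nu(w)=(2k)^{-|w|}$ form a probability measure on excursions. Sums weighted by $\nu$ run over excursions. The stationary law on $Q$ is uniform, so the cycle formula gives
$$\sum_w\nu(w)w_e=\frac1{2k}.\tag{5}$$
For $r\in\{0,1,2\}$ and distinct edges $e_1,\dots,e_r$, we also have
$$\sum_{w\ni e_1,\dots,e_r}\nu(w)|w|^p\le Ck^{-r}.\tag{6}$$
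To see this, note that the Poincaré inequality bounds the norm of the transition matrix killed at $o$ by $1-1/(m\kappa)$. So, from any vertex, avoiding $o$ for $n$ steps has probability at most $Ce^{-cn}$. Fix the length $n$ and a position for each $e_i$. These steps cost $(2k)^{-r}$, and the $r+1$ remaining stretches together cost at most $Ce^{-cn}$. Summing over the positions and $n$ proves (6).

### The trace walk

Let $\Lambda_t$ be the time that $X$ spends in $A$ up to time $t$. Put $\tau_\ell=\inf\{t:\Lambda_t>\ell\}$ and $Y_\ell=X_{\tau_\ell}$. Then $Y$ is a rate-1 random walk on the abelian group $A$ with jumps $a(w)$, $w\sim\nu$. Reversing excursions shows that it is symmetric.

Let $\mathcal E$ and $\mathcal E_Y$ be the Dirichlet forms of $X$ and $Y$ with respect to counting measure. The Dirichlet principle states that
$$\mathcal E_Y(f)=\min\{\mathcal E(F):F|_A=f\},\tag{7}$$
with the minimum attained by the harmonic extension. In particular, the gap of $Y$ is at least $\gamma$.

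From stationarity, the spectral theorem on $Q$ gives $\operatorname{Var}\Lambda_t\le2\kappa t/m$. Hence, starting from $o$,
$$\mathbb E(\Lambda_t-t/m)^2\le2\kappa t.\tag{8}$$

Let $q=q_\ell$ be the law of $Y_\ell$, which is positive for $\ell>0$. Let $d_Y(\ell)$ be its distance from uniform, and put $D(\ell)=\log|A|-H(Y_\ell)$, where $H$ is entropy. Since $\mathbb E\log_+(|A|q(Y_\ell))\le D(\ell)+1$,
$$\mathbb P\big(|A|q(Y_\ell)>e^b\big)\le(D(\ell)+1)/b\qquad(b>0).\tag{9}$$

**Lemma 5.** Let $\varepsilon\in(0,1)$.

1. If $d(t)\le1-\varepsilon$, then $d_Y(\ell)\le1-\varepsilon/2$ for $\ell\ge t/m+C(\sqrt t+t_{\rm rel})$.
2. For every $\ell$, $\ t_{\rm mix}(\varepsilon)\le m\ell+C\sqrt\ell+Ct_{\rm rel}(1+D(\ell))$.

*Proof.* Consider either chain, with semigroup $S_u$ and uniform law $\pi$. Let $f=\mathbf 1_E-\pi(E)$ for a set $E$, and let $s\ge t_{\rm rel}$. The function $f^*=\sup_{u\ge s}|S_uf|$ is at most 1, and at most $\int_s^\infty|\partial_uS_uf|\,du$. By the spectral theorem,
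$$\|f^*\|_{L^2(\pi)}\le\int_s^\infty\gamma e^{-\gamma u}\,du=e^{-\gamma s}.$$
Suppose the chain starts afresh at a random time $\sigma$ from a state $\xi$. Suppose also that the law of $\xi$ dominates a measure of mass $\alpha$ that is bounded by $M\pi$. Bounding $\mathbb Ef^*(\xi)$ shows that the distance from uniform at time $u+s$ is at most
$$\mathbb P(\sigma>u)+1-\alpha+Me^{-\gamma s}.\tag{10}$$

For part 1, apply (10) to $Y$, with $\sigma=\Lambda_t$ and with $\xi$ the first position of $X$ in $A$ at or after time $t$. The law of $X_t$ and the uniform law have a common part of mass at least $\varepsilon$. From the uniform law on $G$, the entrance point in $A$ is uniform, by invariance under left multiplication by $A$. So we may take $\alpha=\varepsilon$ and $M=1$. Now use (8) with $u=t/m+C\sqrt t$ and $s=t_{\rm rel}\log(4/\varepsilon)$.

For part 2, apply (10) to $X$, with $\sigma=\tau_\ell$ and $\xi=Y_\ell$. Put $b=3(D(\ell)+1)/\varepsilon$. By (9), we may take $\alpha=1-\varepsilon/3$ and $M=me^b$. Now use (8) with $u=m\ell+C(\sqrt\ell+1)$ and $s=t_{\rm rel}(b+\log(3m/\varepsilon))$. ∎

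## 3. Entropy estimates for the trace

The estimate of [BHS] depends on the smallest jump rate, which can be extremely small for $Y$. We use the structure of excursions instead.

Fix $\ell\ge1$ and write $Y=Y_\ell$. For any closed path $w$ at $o$, set
$$\Delta_w=\log\frac{q(Y)}{q(Y+a(w))},\qquad \zeta(w)^2=\sum_{y\in A}\Big(\sqrt{q(y+a(w))}-\sqrt{q(y)}\Big)^2.$$
Then $\mathbb Ee^{-\Delta_w}=1$, and
$$\zeta(w)^2=\mathbb E(1-e^{-\Delta_w/2})^2=2\,\mathbb E(1-e^{-\Delta_w/2})\le\mathbb E\Delta_w.$$
Differentiating the entropy gives
$$I(\ell):=-D'(\ell)=\sum_w\nu(w)\,\mathbb E\Delta_w\ \ge\ \sum_w\nu(w)\zeta(w)^2.\tag{11}$$

**Proposition 6.**

1. Every closed path $w$ at $o$ satisfies $\mathbb E\Delta_w\le C|w|^2k/\ell$.
2. Let $\beta>0$ and suppose that $\ell\ge\beta k$. There are numbers $\eta_e\ge0$ with $\sum_e\eta_e\le Ck(I(\ell)+1/\ell)$ such that every closed path $w$ at $o$ satisfies
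$$\mathbb E\Delta_w+\mathbb E\Delta_w^2\le C|w|^4\sum_ew_e\eta_e.$$

*Proof.* **Step 1: a pointwise bound.** Let $N_e$ count the crossings of $e$ by the excursions that make up $Y$, so that $Y=\sum_eN_ea(e)$. Put $N_x=\sum_{e^-=x}N_e$. Define $\hat N_o=\ell$, and $\hat N_x=\max(N_x,1)$ for $x\ne o$. We use the same notation for a possible value $n$ of $N$.

Consider the multigraph with $n_e$ copies of each edge $e$, whose vertices are $o$ and those $x$ with $n_x>0$. Let $\operatorname{arb}(n)$ be its number of spanning trees oriented towards $o$. For $n\neq0$, the BEST theorem [AB] says that it has $n_o\operatorname{arb}(n)\prod_x(n_x-1)!$ Eulerian paths from $o$ to $o$. Hence
$$\mathbb P(N=n)=e^{-\ell}\ell^{n_o}\operatorname{arb}(n)\prod_{x\ne o,\ n_x>0}(n_x-1)!\ \prod_e\frac{(2k)^{-n_e}}{n_e!}.$$
This also holds for $n=0$.

Adding the crossings of $w$ cannot decrease $\operatorname{arb}$, because each tree extends to the new vertices by their last-exit edges in $w$. Therefore
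$$\frac{\mathbb P(N=n+w)}{\mathbb P(N=n)}\ge\prod_e\Big(\frac{\hat n_{e^-}}{2k(n_e+|w|)}\Big)^{w_e}.$$
The map $n\mapsto n+w$ is injective and adds $a(w)$ to $Y$. Summing over all $n$ that give the same value of $Y$, and applying Jensen's inequality, we get
$$\Delta_w\le\mathbb E\Big[\sum_ew_e\log\frac{2k(N_e+|w|)}{\hat N_{e^-}}\ \Big|\ Y\Big].\tag{12}$$

**Step 2: vertex counts, and part 1.** By (5) and (6), $N_x$ is compound Poisson with mean $\ell$ and variance at most $C\ell$. Also $\mathbb Ee^{-\theta N_x}\le e^{-\theta\ell+C\theta^2\ell}$ for $\theta\ge0$, so $\mathbb P(N_x<\ell/2)\le e^{-c\ell}$. It follows that
$$\mathbb E\log_+^2\frac{\ell}{2\hat N_x}\le\frac C\ell,\qquad\mathbb E\log\frac\ell{\hat N_x}\le\frac C\ell.\tag{13}$$
For the second bound, put $u=\hat N_x/\ell$, note that $\mathbb Eu\ge1$, and use
$$-\log u\le1-u+2(1-u)^2+\mathbf 1_{\{u<1/2\}}\log\ell.$$
Since $\mathbb EN_e=\ell/2k$, Jensen's inequality gives $\mathbb E\log(2k(N_e+|w|)/\ell)\le2k|w|/\ell$. Taking expectations in (12) proves part 1.

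**Step 3: the weights.** Let $F$ be the harmonic extension of $\sqrt q$ to $G$. For $e=(x,j)$, define $\zeta_e\ge0$ by $\zeta_e^2=\sum_{g\in x}(F(gZ_j)-F(g))^2$. By (7) and (11), and by the triangle inequality along $w$,
$$\frac1{2k}\sum_e\zeta_e^2=\sum_w\nu(w)\zeta(w)^2\le I(\ell),\qquad\zeta(w)^2\le|w|\sum_ew_e\zeta_e^2.\tag{14}$$
Define
$$\eta_e=\zeta_e^2+2k\sum_u\nu(u)u_e\zeta(u)^2+\frac1\ell.$$
By (14) and (6),
$$\sum_u\nu(u)|u|\zeta(u)^2\le\sum_e\zeta_e^2\sum_u\nu(u)|u|^2u_e\le CI(\ell).$$
This gives the required bound on $\sum_e\eta_e$.

**Step 4: part 2.** Write the event $\{\Delta_w>1\}$ as $\{Y\in E\}$. Then $q(E)\le C\zeta(w)^2$. The function $x^2+x+e^{-x}-1$ is at most $C(1-e^{-x/2})^2$ for $x\le1$, and at most $2x^2$ for $x>1$. Thus
$$\mathbb E\Delta_w+\mathbb E\Delta_w^2\le C\zeta(w)^2+2\,\mathbb E[\Delta_w^2;Y\in E].\tag{15}$$
Since $\log_+^2x\le x$,
$$\log_+^2\frac{2k(N_e+|w|)}{\hat N_x}\le\frac{8k(N_e+|w|)}\ell+2\log_+^2\frac\ell{2\hat N_x}.$$
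Poisson size-biasing (the Mecke formula) and (5) give
$$\frac{2k}\ell\,\mathbb E[N_e;Y\in E]=2k\sum_u\nu(u)u_e\,\mathbb P(Y+a(u)\in E)\le2q(E)+2\eta_e,$$
because $\mathbb P(Y+a(u)\in E)\le2q(E)+2\zeta(u)^2$.

Now square (12) on $\{Y\in E\}$ and apply Jensen and Cauchy–Schwarz. Using the last two displays, (13) and $k/\ell\le1/\beta$, we obtain
$$\mathbb E[\Delta_w^2;Y\in E]\le C|w|\sum_ew_e\big(|w|\zeta(w)^2+\eta_e\big).$$
Together with (14) and (15), this proves part 2. ∎

## 4. Consequences for fixed generators

**Lemma 7.** Suppose $k\le K\log|G|$ and $d(t)\le1-\varepsilon$. There is $\ell_0$ with $t/m\le\ell_0\le t/m+C(\sqrt t+t_{\rm rel})$ such that
$$D(\ell_0+u)\le C(1+\ell_0/u)\qquad\text{for all }u>0.$$

*Proof.* Let $\ell_0=t/m+C(\sqrt t+t_{\rm rel})$ be as in Lemma 5(1), with $C\ge2$. Then $\ell_0\ge\max(1,ck)$. This follows from (4) if $|G|$ is large, and otherwise $k$ is bounded.

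Let $\ell\ge\ell_0$. The Poincaré inequality for independent Poisson variables, Proposition 6(2) and (6) give
$$V:=\operatorname{Var}\log q(Y_\ell)\le\ell\sum_w\nu(w)\,\mathbb E\Delta_w^2\le C(1+\ell I(\ell)).$$
The set $\{|A|q\ge4/\varepsilon\}$ has uniform measure at most $\varepsilon/4$. Since $d_Y(\ell)\le1-\varepsilon/2$, its $q$-measure is at most $1-\varepsilon/4$. By Chebyshev's inequality,
$$D(\ell)\le\log(4/\varepsilon)+\sqrt{4V/\varepsilon}\le C_1+C_1\sqrt{-\ell D'(\ell)}.$$
While $D>C_1$, the derivative of $1/(D-C_1)$ is therefore at least $1/(C_1^2\ell)$. As $D$ is nonincreasing, $D(\ell_0+u)\le C_1+C_1^2/\log(1+u/\ell_0)$, which implies the claim. ∎

**Proof of Theorem 3.** Apply Lemma 7 with $t=t_{\rm mix}(1-\varepsilon)\le T$ and $u=\sqrt{Tt_{\rm rel}}$. By (1), $\ell_0+u\le CT$. Lemma 5(2) at $\ell=\ell_0+u$ gives
$$t_{\rm mix}(\varepsilon)\le t+C\big(\sqrt T+t_{\rm rel}+u+t_{\rm rel}T/u\big)\le t+C\sqrt{Tt_{\rm rel}}.$$
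The product condition is necessary for cutoff by (1). ∎

**Lemma 8.** Suppose $k\le K\log|G|$.

1. $T\le Ck\,t_{\rm rel}$.
2. For each $R>0$ there is $M=M(R,m,\kappa,K)$ such that $\mathcal N(R/T)\le M$ whenever $T\ge16m\kappa R$.

*Proof.* Lemma 7 with $t=T$ gives $\ell_1\in[T/m,CT]$ with $D(\ell_1)\le C$.

For part 1, we may assume $T\ge2m$. By Proposition 6(1), (6) and (11), $I(\ell)\le Ck/\ell$ for $\ell\ge1$. Hence $D(T/2m)\le Ck$. Lemma 5(2) then gives $T\le T/2+C\sqrt T+Ckt_{\rm rel}$, which suffices.

For part 2, put $\lambda=R/T\le1/(16m\kappa)$. Let $F\in\ell^2(G)$ be a unit vector spanned by eigenfunctions with eigenvalue at most $\lambda$. Let $n(x)$ be the norm of $F$ on the coset $x$, and let $\bar n$ be the average of these norms.

By the triangle inequality, the Dirichlet energy of $n$ on $Q$ is at most $\mathcal E(F)\le\lambda$. Hence $\sum_x(n(x)-\bar n)^2\le\kappa\lambda\le1/(16m)$. Since $\sum_xn(x)^2=1$, this forces $n(o)^2\ge1/(4m)$. By (7) and the min-max principle, at least $\mathcal N(\lambda)$ characters of $A$ have eigenvalue at most $4m\lambda$ for the trace walk.

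Let $\phi$ be the average of these characters. Then $|\phi|\le1$, and the $L^2$ norm of $\phi$ under the uniform law is at most $\mathcal N(\lambda)^{-1/2}$. By (9), for every $b>0$,
$$e^{-CR}\le\mathbb E\phi(Y_{\ell_1})\le C/b+e^b\,\mathcal N(\lambda)^{-1/2}.$$
Choosing $b$ large in terms of $R$ bounds $\mathcal N(\lambda)$. ∎

We next control the effect of one transvection. Subscripts indicate the tuple.

**Lemma 9.** Let $\ell\ge\max(1,\beta k)$. Every transvection $\sigma$ satisfies $D_Z(\ell)-D_{\sigma Z}(\ell)\le C$. For a uniformly random transvection,
$$\mathbb E_\sigma\big(D_Z(\ell)-D_{\sigma Z}(\ell)\big)_+\le\frac Ck\big(1+\ell I_Z(\ell)\big).$$

*Proof.* Suppose $\sigma$ multiplies $Z_i$ by $Z_j^{\pm1}$, and use primes for objects built from $\sigma Z$. Comparing Dirichlet forms, the new quotient walk has relaxation time at most $3\kappa$. So (6) holds for $\nu'$.

Excursions that avoid the labels $\pm i$ have the same weights and values in $\Gamma$ and $\Gamma'$. Let $\nu''$ be the restriction of $\nu'$ to the other excursions. Let $Y''$ be an independent walk on $A$ with jump intensity given by $\nu''$. Then $Y_\ell+Y''_\ell$ has the law of $Y'_\ell$ plus an independent variable, so $H(Y'_\ell)\le H(Y_\ell+Y''_\ell)$.

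For independent variables in an abelian group, data processing gives
$$H(U+V+W)-H(U+W)\le H(U+V)-H(U).\tag{16}$$
So $u\mapsto H(Y_\ell+Y''_u)$ is concave and lies below its tangent at $0$. Thus
$$D_Z(\ell)-D_{\sigma Z}(\ell)\le\ell\sum_w\nu''(w)\,\mathbb E\Delta_{\hat w}.\tag{17}$$
Here $\hat w$ is the closed path in $\Gamma$ obtained by writing $w$ in the old generators, so $|\hat w|\le2|w|$.

Only $2m$ edges carry the labels $\pm i$, so (6) gives $\sum_w\nu''(w)|w|^p\le C/k$. With Proposition 6(1), this proves the first claim.

For the second, fix an edge $e$ of $\Gamma$ and consider $\sum_w\nu''(w)|w|^4\hat w_e$. This sum is always at most $C/k$. With probability $1-2/k$ over $\sigma$, the label of $e$ is not among $\pm i,\pm j$. In that case $\hat w_e=w_e$, and (6) with $r=2$ bounds the sum by $C/k^2$. Its mean over $\sigma$ is therefore at most $C/k^2$. By Proposition 6(2), the nonnegative right side of (17) has mean at most $C\ell k^{-2}\sum_e\eta_e$, as required. ∎

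## 5. Proof of Theorem 4

Constants in this section are absolute, and we may assume $k\ge30$. We construct a reversible random move on tuples that increases any small isolated spectral gap.

### The move

Let
$$\psi(x,y,z)=\big(yz,\ (xyz)^{-1},\ xy\big).$$
A direct calculation gives $\psi^2(x,y,z)=(z^{-1},y^{-1},x^{-1})$. So $\psi$ comes from an automorphism of $F_3$, and $\psi^{-1}$ is $\psi$ composed with a signed permutation.

Given $Z$, form $Z'$ in three steps. Apply a uniform signed permutation. Apply $\psi$ to each of the first $\lfloor k/3\rfloor$ disjoint consecutive triples. Apply an independent uniform signed permutation.

This random map has the same law as its inverse. It therefore defines a symmetric Markov chain on each Nielsen class.

### One step

Fix a generating tuple $Z$ and a unitary representation $\rho$ with no nonzero invariant vector. Put
$$B(g)=\rho(g)-1,\qquad\Theta(g)=B(g)^*B(g)=B(g)B(g)^*=-2\operatorname{Re}B(g),$$
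where $\operatorname{Re}$ denotes the Hermitian part. In this representation $L=\frac1{2k}\sum_{i=1}^k\Theta(Z_i)$, and $0<L\le2$. Let $\gamma_\rho(Z)$ be its least eigenvalue, and let $L'$ be the operator for $Z'$.

Each old generator in a triple is a product of at most three distinct new generators of that triple, or their inverses. The triangle inequality and Cauchy–Schwarz therefore give
$$L'\ge L/9.\tag{18}$$

**Claim.** If $\dim\rho\le M$, then with probability at least $1-CMk^{-1/4}$,
$$\gamma_\rho(Z')\ge\min\{\tfrac{10}9\gamma_\rho(Z),\tfrac1{216}\}.$$

*Proof.* Expanding $\rho=1+B$ gives
$$\Theta(xy)+\Theta(yz)+\Theta(xyz)=2\Theta(x)+3\Theta(y)+2\Theta(z)-2\operatorname{Re}\Xi,$$
where
$$\Xi=2B(x)B(y)+2B(y)B(z)+B(x)\rho(y)B(z).$$

First let $x,y,z$ be independent uniform signed generators. Then $\mathbb EB(x)=-L$, so $\mathbb E\Xi=5L^2-L^3\ge0$. In Hilbert–Schmidt norm,
$$\mathbb E\|B(x)L^{-1/2}\|^2=\mathbb E\|L^{-1/2}B(x)\|^2\le2M.$$
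So $\xi=L^{-1/2}(\Xi-5L^2+L^3)L^{-1/2}$ has mean zero and satisfies $\mathbb E\|\xi\|^2\le CM^2$.

Two triples of the actual move have the law of two such independent triples, conditioned on their six indices being distinct. The excluded event has probability at most $15/k$. By Cauchy–Schwarz on that event, the matrices $\xi_a$ attached to the actual triples satisfy
$$\mathbb E\|\xi_a\|^2\le CM^2,\qquad|\mathbb E\langle\xi_a,\xi_b\rangle|\le CM^2k^{-1/2}\quad(a\ne b).$$
Define
$$\mathcal R=\frac1k\sum_a\operatorname{Re}\xi_a+\frac1{2k}\sum_{i\text{ in no triple}}L^{-1/2}\Theta(Z_i)L^{-1/2}.$$
The second term is positive semidefinite with expected trace at most $2M/k$. Hence $\mathbb E\|\mathcal R\|\le CMk^{-1/4}$.

Summing the expansion over the triples gives
$$L'\ge2L-\tfrac13(5L^2-L^3)-L^{1/2}\mathcal RL^{1/2}.$$
With probability at least $1-CMk^{-1/4}$ we have $\|\mathcal R\|\le1/54$. On that event, average the last inequality and (18) with weights $3/4$ and $1/4$:
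$$L'\ge L\big(\tfrac14(2-L)(3-L)+\tfrac1{72}\big).$$
At an eigenvalue $\lambda\le1/3$ of $L$, the right side is at least $10\lambda/9$. At $\lambda\in[1/3,2]$, it is at least $1/216$. ∎

### Stationarity

Run the stationary two-sided chain $(Z^{(j)})_{j\in\mathbb Z}$ with $Z^{(0)}=Z$, and let $\gamma_j$ be the gap of $Z^{(j)}$. Let $E_j$ be the event that $\gamma_j<\gamma_i$ whenever $0<|i-j|\le J$. The events $E_0,\dots,E_J$ are disjoint and equally likely, so $\mathbb P(E_0)\le1/(J+1)$.

Condition on a tuple $Z$ with $\gamma<1/216$ and $\mathcal N(9^J\gamma)\le M$. Let $\rho$ be the direct sum of the nontrivial irreducible representations whose least eigenvalue is at most $9^J\gamma$. Each occurs in the regular representation with multiplicity equal to its dimension, so $\dim\rho\le M$.

By (18), every other nontrivial irreducible representation has least eigenvalue greater than $\gamma$ at all times $|j|\le J$. Apply the Claim to $J$ steps in each time direction. Except with probability $CJMk^{-1/4}$, we get $\gamma_\rho(Z^{(j)})>\gamma$ for all $0<|j|\le J$, and then $E_0$ occurs. This proves Theorem 4. ∎

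## 6. Proof of Theorem 1

Passing to the normal core, we may assume that $A\trianglelefteq G$ is abelian of bounded index $m$.

### Preliminaries

**Lemma 10.**

1. If $k\ge3\log_2m$, then $Q$ has a single Nielsen class. If also $k>\operatorname{rk}G$, then so does $G$.
2. If $k-\operatorname{rk}G\to\infty$, then $k$ independent uniform elements generate $G$ whp.

*Proof.* (1) Take two generating tuples of $Q$. They have generating subtuples on index sets $S_1,S_2$ of size at most $\log_2m$. Entries outside a generating subtuple can be changed at will by transvections. Use $S_1$ to install a generating set on indices disjoint from $S_1\cup S_2$. Use these to install the desired entries on $S_2$, and use $S_2$ to correct the rest.

For $G$ we follow Dunwoody [D] and induct on $|A|$. Let $B\le A$ be a minimal normal subgroup of $G$, and fix generators $g_2,\dots,g_k$ of $G$. By induction, every generating tuple is equivalent to some $(b_1,b_2g_2,\dots,b_kg_k)$ with all $b_i\in B$. If $b_1=1$, the other entries generate $G$, so we may arrange that $b_1\ne1$.

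Since $B$ is abelian, conjugating $b_1$ by words in the other entries produces all its $G$-conjugates. These generate $B$. We can therefore remove $b_2,\dots,b_k$, and then reach $(1,g_2,\dots,g_k)$.

(2) At most $2^m$ maximal subgroups contain $A$. For any other maximal subgroup $U$, the quotient $V=A/(U\cap A)$ is a simple $Q$-module and $[G:U]=|V|$. Moreover, $U$ is the preimage of $Q$ under a homomorphism $G\to V\rtimes Q$ that lifts $G\to Q$. There are at most $|V|^{\operatorname{rk}G}$ such homomorphisms, and at most $m$ simple modules in each characteristic. So the probability of not generating is at most
$$2^{m-k}+m\sum_{p\text{ prime}}p^{\operatorname{rk}G-k}\to0.\qquad∎$$

We use the following theorem of Kaluba, Kielak and Nowak [KKN]. Let $\Delta=\sum_\sigma(1-\sigma)$, summed over the $4k(k-1)$ transvections. There is an absolute $c>0$ such that, for all large $k$, the element $\Delta^2-ck\Delta$ is a sum of Hermitian squares in $\mathbb R[\operatorname{SAut}(F_k)]$. Thus $\Delta$ has spectral gap at least $ck$ in every unitary representation.

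A Nielsen class consists of at most two $\operatorname{SAut}(F_k)$-orbits. They are exchanged by inverting $Z_1$, which does not change the walk. So let $Z$ be uniform on a class, $\sigma$ a uniform transvection, and $F$ a function of the law of the walk. Since $(Z,\sigma Z)$ is exchangeable,
$$\operatorname{Var}F(Z)\le Ck\,\mathbb E\big(F(Z)-F(\sigma Z)\big)_+^2.\tag{19}$$

We also need the truncated second moment bound. Let $X\in G$ be a function of $Z$ and of independent randomness $\omega$. Let $\mathcal T$ be an event of probability $p$ determined by $\omega$. Primes refer to an independent copy of $\omega$ with the same $Z$. Cauchy–Schwarz applied to $\mathbb P(X=\cdot,\mathcal T\mid Z)-p/|G|$ gives
$$\mathbb E\big(\|\operatorname{law}(X\mid Z)-\mathrm{Unif}\|_{\rm TV}-(1-p)\big)_+\le\tfrac12\sqrt{|G|\,\mathbb P(X=X',\mathcal T,\mathcal T')-p^2}.\tag{20}$$

Cutoff whp is equivalent to cutoff whp at a median of $T$, so we may argue along subsequences. By (1), it requires $\gamma T\to\infty$ in probability. There are three cases.

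### Case A: $k$ is bounded

There are finitely many possible quotient walks, so $\kappa$ is bounded. Lemma 8(1) gives $\gamma T=O(1)$, and there is no cutoff.

### Case B: $k/\log|G|\to\infty$

This case is known [DH, R, HR], and we recall the short argument. Since $\operatorname{rk}G\le\log_2|G|$, Lemma 10 reduces all three models to (b).

Let $t\le k$, and let $\mathcal T$ be the event that at least $j$ indices are used exactly once by time $t$. The number of such indices is $\mathrm{Bin}(k,\frac tke^{-t/k})$. If one of them is not used by $X'$, then $X=X'$ with conditional probability $1/|G|$. So (20) gives
$$\mathbb Ed(t)\le\mathbb P(\mathcal T^c)+\sqrt{|G|(t/k)^j}.$$

If $k\ge|G|^c$, take $j=\lceil2/c\rceil$ and $t$ a large constant. Then $T=O(1)$ with probability at least $1/2$, and there is no cutoff.

If (2) holds, put $t_0=\log|G|/\log(k/\log|G|)$. Then $1\ll t_0\ll k$ and $t_0\log(k/t_0)\sim\log|G|$. Taking $t=(1+2\delta)t_0$ and $j=\lceil(1+\delta)t_0\rceil$ gives $\mathbb Ed(t)\to0$. Taking $t=(1-2\delta)t_0$ and $n=(1-\delta)t_0$ in (3) gives $d(t)\to1$. So there is cutoff at $t_0$.

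### Case C: $k\to\infty$ and $k\le K\log|G|$

By Lemma 10, it suffices to treat model (c). The image of $Z$ is then a uniform generating tuple of $Q$. By the Chernoff bound, with probability at least $1-Ce^{-ck}$ it contains each element of $Q$ at least $k/2m$ times. On this event Sections 2–4 apply with $\kappa=2$. Also $T\ge ck$ by (4).

**The product condition.** Fix $R$ and $J$. Suppose that $\kappa=2$ is valid and $\gamma T\le R$. For large $k$ we then have $\gamma<1/216$, and Lemma 8(2) gives
$$\mathcal N(9^J\gamma)\le\mathcal N(9^JR/T)\le M,$$
with $M$ independent of $k$. Theorem 4 yields $\limsup\mathbb P(\gamma T\le R)\le1/(J+1)$.

Since $J$ and $R$ are arbitrary, $T/t_{\rm rel}\to\infty$ in probability. By Theorem 3, $t_{\rm mix}(\varepsilon)/T\to1$ in probability for every $\varepsilon$.

**Concentration of $T$.** Suppose that $T$ divided by its median does not tend to 1 in probability. Along a subsequence, there are then $\delta\in(0,1/2)$ and deterministic times $t$ such that
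$$\mathbb P(T\le t)\ge\delta,\qquad\mathbb P\big(T\ge(1+3\delta)t\big)\ge\delta.$$
Note that $t\ge ck$. Let $\mathcal J=[(1+\delta)t/m,\ (1+2\delta)t/m]$. After discarding an event of probability $o(1)$, we have $\kappa=2$ and $t_{\rm rel}=o(T)$.

On the first event, Lemma 7 gives $D\le C/\delta$ throughout $\mathcal J$. On the second, Lemma 5(2) gives $\inf_{\mathcal J}D\to\infty$. Fix a large constant $R$ and put $F_\ell=\min(D_Z(\ell),R)$. It follows that
$$\int_{\mathcal J}\operatorname{Var}F_\ell\,\frac{d\ell}\ell\ge c\,\delta^3(R-C/\delta)^2.\tag{21}$$

On the other hand, when $\kappa=2$ is valid for $Z$, the first part of Lemma 9 gives
$$\big(F_\ell(Z)-F_\ell(\sigma Z)\big)_+^2\le C\big(D_Z(\ell)-D_{\sigma Z}(\ell)\big)_+\mathbf 1_{\{D_Z(\ell)\le R+C\}}.$$
By (19) and the second part of Lemma 9,
$$\operatorname{Var}F_\ell\le C+C\ell\,\mathbb E\big[-D_Z'(\ell);\ D_Z(\ell)\le R+C\big]+CR^2ke^{-ck}.$$
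Since $D_Z$ is nonnegative and nonincreasing, the integral in (21) is at most $C(R+1)+o(1)$. For large $R$ this contradicts (21). Theorem 1 follows. ∎

## 7. Proof of Theorem 2

Constants here may depend on a bound $r$ for the rank of $A$.

### One-dimensional estimates

Let $W\sim p_s$ and $\xi=-\log p_s(W)-h(s)$.

As $s\to0$, we have $p_s(x)=(1+O(s))(s/2)^{|x|}/|x|!$ uniformly in $x$. Hence
$$h\sim s\log(1/s),\qquad v\sim s\log^2(1/s),\qquad\mathbb E\xi^4=O(s\log^4(1/s)).$$

As $s\to\infty$, the local limit theorem shows that $-\log(\sqrt{2\pi s}\,p_s(W))$ converges in law to half the square of a standard normal. For $s\ge1$ this variable is uniformly bounded below. It also has uniformly exponential tails, since for $b\ge1$,
$$\mathbb P\big(\sqrt s\,p_s(W)<e^{-b}\big)\le\mathbb P(|W|>b\sqrt s)+(2b+1)e^{-b}\le Cbe^{-b}.$$
Therefore
$$h=\tfrac12\log(2\pi es)+o(1),\qquad v\to\tfrac12,\qquad\mathbb E\xi^4=O(1).$$

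By (16), $h$ is concave. So $h'\sim\log(1/s)$ at $0$, and $h'\sim1/(2s)$ at infinity. The functions $h'$ and $v$ are positive and continuous. Hence each changes by a factor $1+o(1)$ when $s$ does.

These estimates give the stated asymptotics of $t_*$ and $w_*$. Under (2), they also give $t_*\to\infty$ and $w_*=o(t_*)$. By the mean value theorem, it remains to prove that whenever $t\to\infty$ and $s=t/k$,
$$d(t)-\Phi\Big(\frac{\log|G|-(k-1)h(s)}{\sqrt{kv(s)}}\Big)\to0\quad\text{in probability}.\tag{22}$$

### Step 1: a conditioned product measure

Write $Z_i=(U_i,\epsilon_i)$ and condition on the set $S=\{i:\epsilon_i=-1\}$. We may assume $|S|/k\to1/2$. The $U_i$ remain independent and uniform in $A$.

For $y\in\mathbb Z^k$ put $\Sigma(y)=\sum_{i\in S}y_i$. As in [HR], $X_t=(y\cdot U,(-1)^{\Sigma(y)})$, where each use of generator $i$ adds $\pm1$ to $y_i$. The signs are independent and uniform for $i\notin S$. Along the steps that use $S$, they alternate $+,-,+,\dots$.

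Let $W$ have independent coordinates of law $p_s$, and let $\tilde W$ be $W$ conditioned on $\Sigma(W)\in\{0,1\}$. Put $u=|S|s$. The conditioning event has probability
$$\varrho=p_u(0)+p_u(1)\sim\sqrt{2/(\pi u)}.$$

Given the number $N$ of steps in the coordinates of $S$, the vectors $y$ and $\tilde W$ have the same law. For $y$, the variable $N$ is Poisson with mean $u$. For $\tilde W$, this law is tilted by the density $2^{-N}\binom N{\lfloor N/2\rfloor}/\varrho$. By Stirling's formula, the density tends to 1 in probability, and hence in $L^1$. We may therefore replace $y$ by $\tilde W$, at a total variation cost of $o(1)$ uniformly in $U$.

### Step 2: a conditional central limit theorem

Put $\xi_i=-\log p_s(W_i)-h(s)$. We claim that $\sum_i\xi_i/\sqrt{kv}$ is asymptotically standard normal given $\Sigma(W)=j$, for each $j\in\{0,1\}$.

Fix $\delta\in(0,1/4)$ and a set $S'\subset S$ of size $\lfloor\delta k\rfloor$. Put $\Sigma'=\sum_{i\in S\setminus S'}W_i$. Without conditioning, $\xi_i$ and $W_i$ are uncorrelated by symmetry. The fourth moments of $\xi_i/\sqrt{kv}$ and $W_i/\sqrt t$ sum to $O(1/k+1/t)$. By Lyapunov's theorem, $\sum_{i\notin S'}\xi_i/\sqrt{kv}$ and $\Sigma'/\sqrt t$ converge jointly to independent normals.

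By the local limit theorem, conditioning on $\Sigma(W)=j$ tilts the coordinates outside $S'$ by
$$\frac{p_{|S'|s}(j-\Sigma')}{p_u(j)}=(2\delta)^{-1/2}e^{-(\Sigma')^2/(2\delta t)}+o(1),$$
with a uniform error. So $\sum_{i\notin S'}\xi_i/\sqrt{kv}$ still converges to a centred normal of variance $1-\delta$.

The same conditioning tilts the coordinates in $S'$ by a density bounded by an absolute constant. Their contribution therefore has second moment at most $C\delta$. Letting $\delta\to0$ proves the claim.

Let $\mathcal I$ be minus the logarithm of the probability of the observed value of $\tilde W$. Then $\mathcal I=kh+\sum_i\xi_i+\log\varrho$. We have $h+\log\varrho=O(\log\min(k,t))$ and $kv\ge c\min(k,t)$. Hence, given either value of $\Sigma$,
$$\frac{\mathcal I-(k-1)h}{\sqrt{kv}}\ \text{ converges in law to a standard normal}.\tag{23}$$

### Step 3: total variation

Choose $b\to\infty$ with $b=o(\sqrt{kv})$. At most $e^{-b}|G|$ values of $\tilde W$ have $\mathcal I\le\log|G|-b$. So
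$$d(t)\ge\mathbb P(\mathcal I\le\log|G|-b)-o(1).$$
By (23), this is the lower bound in (22).

For the upper bound, use (20) with $\mathcal T=\{\mathcal I\ge\log|G|+b\}$ and $p=\mathbb P(\mathcal T)$. By (23) and $p_u(0)\sim p_u(1)$, we have $\mathbb P(\mathcal T,\Sigma=j)=p/2+o(1)$ for $j=0,1$.

Let $V=\tilde W-\tilde W'$, and let $g$ be the gcd of its coordinates, with $g=0$ if $V=0$. A collision $X=X'$ requires equal values of $\Sigma$ and $V\cdot U=0$. Given $V\ne0$, the element $V\cdot U$ is uniform on $gA$, which has index at most $g^r$ in $A$. Separating the cases $g=0$, $g=1$ and $g\ge2$ gives
$$|G|\,\mathbb P(X=X',\mathcal T,\mathcal T')\le e^{-b}+p^2+o(1)+2\,\mathbb E[g^r;g\ge2].$$

It remains to show that the last expectation tends to zero. For $n\ge2$,
$$p_{2s}(n\mathbb Z)=\frac1n\sum_{j=0}^{n-1}e^{-2s(1-\cos(2\pi j/n))}\le\min\Big\{e^{-c\min(s,1)},\ \frac1n+\frac C{\sqrt s}\Big\}.$$
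The first bound holds because at least a third of the cosines are nonpositive. The second follows by comparison with a Gaussian integral.

For $2\le g\le\sqrt s$, use only the coordinates outside $S$. They are independent with law $p_{2s}$, and there are at least $k/3$ of them. This range contributes at most
$$\sum_{n\ge2}n^r\min(e^{-c},C/n)^{k/3}\to0.$$

For $g>\max(1,\sqrt s)$, remove the conditioning from both copies, at the cost of a factor $\varrho^{-2}\le Ct$. Put $\theta=\min(e^{-c\min(s,1)},C/\sqrt s)$. If $g=n$, then some coordinate has absolute value at least $n$, and all the others are divisible by $n$. With $V_1\sim p_{2s}$, this range contributes at most
$$Ct\,\theta^{k-1}\,k\sum_{n\ge2}n^r\,\mathbb P(|V_1|\ge n)\le Ct\,\theta^{k-1}\,k\,\mathbb E|V_1|^{r+1}\le Ct^{r+2}\theta^{k-1}.$$
If $s\le1$, this is at most $Ct^{r+2}e^{-ct/2}$. If $s\ge1$, bound $2r+4$ of the factors $\theta$ by $C/\sqrt s$ and the rest by $e^{-c}$, which gives $Ck^{r+2}e^{-ck}$. Both bounds tend to zero.

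Now (20) and (23) give the upper bound in (22). This proves Theorem 2. ∎
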